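# Measuring tau neutrino appearance probability above the τ threshold via unitarity and analyticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The unitarity method of Martinez-Soler and Minakata gives $P(\nu_\mu\to\nu_\tau)$ to about 5% near the oscillation maximum of NOvA, where the energy is too low to produce a $\tau$ lepton. We show that data from that region also determine the probability at all higher energies. We prove two-sided bounds that hold for any mixing matrix, any density profile and non-standard interactions of any strength, and that treat the energy resolution exactly. If matter alone does not change the muon flavor, their *relative* width stays bounded as $E\to\infty$; weaker bounds hold without this condition. For a NOvA-like benchmark, the half-width above the $\tau$ threshold is at most 4% with exact inputs, and 9% with input errors on the scale of present counting errors. The constants in the linear form of the bounds are optimal, and the problem with one measured point is solved exactly.

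## I. Introduction

Our knowledge of $\nu_\tau$ interactions rests on a few identified events [1] and on statistical samples of atmospheric neutrinos [2]. DUNE will change this, because oscillation will convert much of its beam into $\nu_\tau$ [3]. The $\tau$ production rate, however, is the product of an appearance probability and a cross section, and new physics may affect either. One therefore wants a determination of the probability that does not rely on the standard three-neutrino model ($\nu$SM).

Martinez-Soler and Minakata [4] proposed to obtain it from

$$P(\nu_\mu\to\nu_\tau)=1-P(\nu_\mu\to\nu_\mu)-P(\nu_\mu\to\nu_e),\tag{1}$$

a relation used earlier in neutral-current analyses [5]. Applying it bin by bin to NOvA data, they found an accuracy of about 5% (8% for antineutrinos) at $1.5\lesssim E\lesssim2.5$ GeV.

Two difficulties remain. First, $\tau$ production on a nucleon requires $E>3.46$ GeV. There the flux is small and Eq. (1) becomes a difference of nearly equal numbers, so the relative error from a bin with $N$ muon events grows as $E^2/\sqrt N$. Second, the bin-by-bin extraction neglects energy smearing, which Ref. [4] identifies as its main approximation.

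Recently Cheng, Kelly, Knobbe and Machado [6] treated smearing in a Gaussian-process reconstruction of $P(\nu_\mu\to\nu_e)$. Such a reconstruction depends on a prior, and returns to that prior away from the data. Global fits with non-standard interactions (NSI) [7] can be extrapolated in energy, but within a specified model of the matter Hamiltonian.

In this paper we remove both difficulties without a prior or a matter model. The idea is that the atmospheric mass splitting limits how fast any flavor probability can vary with $1/E$, and that $\nu_\mu$ disappearance nearly reaches this limit. The shortfall turns out to be a sum of known kernels with non-negative coefficients. If it is small in one energy window, it is small at every higher energy. The main result is Eq. (16).

Quantum speed limits in propagation time have been applied to oscillations before, for example in Ref. [8]. Our mathematical tools are classical: interpolation series for entire functions of exponential type [9], and comparison functions of the kind used by Hörmander [10]. To our knowledge, the resulting bounds on $P(\nu_\mu\to\nu_\tau)$ are new.

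## II. Unitarity method with analyticity

We take three active neutrinos with the Hamiltonian $M/2E+V(x)$, where $M$ is the mass-squared matrix. The matter term $V(x)$ is any integrable, energy-independent Hermitian matrix on $0\le x\le L$. Let $\Delta$ be any upper bound on $m^2_{\max}-m^2_{\min}$, and define

$$t=\pm\frac{\Delta L}{4E},\tag{2}$$

with the upper sign for neutrinos and the lower for antineutrinos.

Put $y=x/L$ and $W=LV$, and remove an overall phase. The neutrino state then obeys

$$i\partial_y\psi=[tK+W(y)]\psi,\qquad \psi|_{y=0}=\nu_\mu,\tag{3}$$

where $K$ is Hermitian and $\|K\|\le1$. The antineutrino Hamiltonian is $(M/2E-V)^*$, so the complex conjugate of the antineutrino state obeys Eq. (3) at negative $t$.

Write $\psi(t)$ for the solution at $y=1$. A single function $P_\beta(t)=|\psi_\beta(t)|^2$ then describes both $\nu_\mu\to\nu_\beta$ and $\bar\nu_\mu\to\bar\nu_\beta$. The high-energy region lies *between* the neutrino and antineutrino oscillation maxima at $t\simeq\pm\pi/2$.

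The Dyson series shows that $\psi(t)$ is entire in $t$. Since $\partial_y\|\psi\|^2=2\,\mathrm{Im}\,t\,\langle\psi,K\psi\rangle$, we have

$$\|\psi(t)\|\le e^{|\mathrm{Im}\,t|}.\tag{4}$$

Each probability therefore extends to the entire function $\psi_\beta(t)\overline{\psi_\beta(\bar t)}$, bounded by $e^{2|\mathrm{Im}\,t|}$.

### A. Does assuming analyticity imply assuming the νSM?

It does not. The mixing angles, the CP phase, the mass ordering and the profile $V(x)$ are all free. The only oscillation parameter we need is $\Delta$, which reactor experiments measure nearly in vacuum. For normal ordering JUNO finds $2.509^{+0.027}_{-0.025}\times10^{-3}\ \mathrm{eV}^2$ [11].

One further quantity enters, the disappearance probability at infinite energy:

$$\delta^2=1-P_\mu(0).\tag{5}$$

It vanishes whenever $V_{e\mu}=V_{\mu\tau}=0$, however large the diagonal and $e$–$\tau$ NSI may be. We set $\delta=0$ until Sec. VI B, where the condition is removed.

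### B. What does an event sample measure?

Consider the expected signal in a set of reconstructed-energy bins. It is the integral of the probability against the flux, cross section, efficiency and migration function. After division by its value for unit probability, it becomes an average

$$\langle f\rangle_\beta=\int f(s)\,dw_\beta(s),\qquad \beta=\mu,e,$$

where $s$ is the true value of the variable (2).

We take the response $w_\beta$ to be a known probability measure of bounded support, and assume nothing about its width. Bins from the two beam modes may be pooled with positive weights. Wrong-sign events simply lie on the other half of the $s$ axis.

Our inputs are the two measured numbers

$$\rho=\langle P_\mu\rangle_\mu-\langle\cos^2s\rangle_\mu,\qquad \eta=\langle P_e\rangle_e.\tag{6}$$

Thus $\rho$ is the excess of surviving muon neutrinos over maximal two-flavor oscillation with splitting $\Delta$.

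## III. Determination of oscillation probabilities without νSM ansatz

### A. Two exact expansions

We use the partial fraction theorem [12]. Suppose that $F$ is meromorphic and regular at $0$, with simple poles $z$ and residues $c_z$. If $F$ is uniformly bounded on a sequence of circles with fixed center and radii tending to infinity, then

$$F(t)=F(0)+\sum_z c_z\left(\frac1{t-z}+\frac1z\right).\tag{7}$$

Let $P$ be either $P_\tau$ or $1-P_\mu$. It lies in $[0,1]$ on the real axis and vanishes at $t=0$, so it has at least a double zero there. Hence

$$F(t)=\frac{\sin^2t-P(t)}{\sin2t}$$

is regular at the origin, with $F(0)=0$. By Eq. (4), it is bounded on the circles $|t|=(2n+1)\pi/4$.

Its poles lie at $t_j=j\pi/2$, $j\ne0$, with residues $-d_j/2$. Here $d_j=1-P(t_j)$ for odd $j$ and $d_j=P(t_j)$ for even $j$. Equation (7) gives

$$\sin^2t-P(t)=\sum_{j\ne0}d_j\,\kappa_j(t),\qquad \kappa_j(t)=\frac{t\sin2t}{2t_j(t_j-t)},\qquad 0\le d_j\le1.\tag{8}$$

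The series converges absolutely and uniformly on bounded sets, so it may be averaged term by term. The case $P=0$ shows that $\sum_{j\ \rm odd}\kappa_j(t)=\sin^2t$.

Next let $b=(\psi_e,\psi_\tau)$, so that $b(0)=0$. Apply Eq. (7) to each component of $b(t)/\cos t$, using the circles $|t|=n\pi$. Multiplying the result by $\sin t\cos t$ gives

$$b(t)\sin t=\sum_{j\ \rm odd}u_j\,\kappa_j(t),\qquad u_j=b(t_j)\sin t_j,\qquad \|u_j\|\le1.\tag{9}$$

From now on $t$ denotes the point at which we want the probability, with $0<|t|<\pi/2$. The key property is that all the numbers

$$p_j=\frac{\kappa_j(t)}{\sin^2t}$$

are positive. For later use we note that

$$\frac{\kappa_j(s)}{p_j}=\frac{s\sin2s}{2t\cot t}\,\frac{t_j-t}{t_j-s}.\tag{10}$$

For bounded $s$, this ratio is bounded uniformly in $j$.

### B. Determination of disappearance probability

Write $1-P_\mu(t)=(1-r)\sin^2t$. Equation (8) with $P=1-P_\mu$ gives

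$$r=\sum_j d_jp_j,\qquad \rho=\sum_j d_j\langle\kappa_j\rangle_\mu.$$

Comparing the two sums term by term, we find

$$0\le r\le A\rho,\qquad \frac1A=\inf_j\frac{\langle\kappa_j\rangle_\mu}{p_j},\tag{11}$$

provided that the infimum is positive.

This is our only condition on the detector, and it can be checked from $w_\mu$ alone. It holds for every response concentrated on $0<|s|<\pi/2$, because the last factor in Eq. (10) is then at least $(\pi/2-|t|)/\pi$. By the uniform bound just noted, sufficiently small tails outside that interval do not spoil it.

### C. Determination of electron appearance probability

Put $v=b(t)/\sin t$, so that $\|v\|^2=1-r$. In this subsection all sums run over odd $j$.

By Eq. (9), $v=\sum p_ju_j$ with $\sum p_j=1$. The vector $v$ is thus a weighted mean of vectors in the unit ball, and their variance obeys

$$\sum p_j\|u_j-v\|^2=\sum p_j\|u_j\|^2-\|v\|^2\le r.\tag{12}$$

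Nearly maximal disappearance therefore forces the $u_j$ that carry weight to lie close to one vector. This is what keeps the flavor composition nearly constant in energy.

To compare with the electron sample, define

$$S=\langle\sin^2s\rangle_e,\qquad q_j=\frac{\langle\kappa_j\rangle_e}{S},\qquad \chi^2=\sum\frac{(q_j-p_j)^2}{p_j}=\sum\frac{q_j^2}{p_j}-1.\tag{13}$$

We assume $S>0$. Then $\sum q_j=1$, and $\chi$ is finite because $q_j/p_j$ is bounded.

Averaging Eq. (9) gives $\bar v\equiv\langle b\sin s\rangle_e/S=\sum q_ju_j$. The Cauchy–Schwarz inequality for the average yields $|\bar v_e|^2\le\eta/S$. Applied to

$$\bar v-v=\sum(q_j-p_j)(u_j-v),$$

together with Eq. (12), the same inequality yields $\|\bar v-v\|\le\chi\sqrt r$. Hence

$$\frac{P_e(t)}{\sin^2t}=|v_e|^2\le\left(\sqrt{\eta/S}+\chi\sqrt r\right)^2.\tag{14}$$

## IV. Determination of $P(\nu_\mu\to\nu_\tau)$

We need two more constants of the detector response:

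$$\frac1B=\sup_j\frac{\langle\kappa_j\rangle_e}{p_j},\qquad C=\inf_j\frac{\langle\kappa_j\rangle_e}{\langle\kappa_j\rangle_\mu}.\tag{15}$$

Both are finite by Eqs. (10) and (11). The supremum is positive because $\sum_{j\ \rm odd}\langle\kappa_j\rangle_e=S$.

**Main result.** *Let $0<|t|<\pi/2$, and let the infimum in Eq. (11) be positive. For every Hamiltonian of the form (3) with $\delta=0$,*

$$\boxed{\;1-A\rho-\left(\sqrt{\eta/S}+\chi\sqrt{A\rho}\right)^2\;\le\;\frac{P_\tau(t)}{\sin^2t}\;\le\;1-B(\eta+C\rho).\;}\tag{16}$$

*If the two samples have the same response, then $C=1$ and also*

$$B(\rho+\eta)\le1-\frac{P_\tau(t)}{\sin^2t}\le A(\rho+\eta).\tag{17}$$

*Proof.* Unitarity gives $P_\tau/\sin^2t=1-r-|v_e|^2$. The lower bound in Eq. (16) then follows from Eqs. (11) and (14).

For the upper bound, apply Eq. (8) to $P_\tau$ and call its coefficients $d_j^\tau\ge0$. Then

$$1-\frac{P_\tau(t)}{\sin^2t}=\sum_j d_j^\tau p_j\ge B\sum_j d^\tau_j\langle\kappa_j\rangle_e=B\,\langle\sin^2s-P_\tau\rangle_e.$$

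By unitarity, the last average equals $\eta+\sum_j d_j\langle\kappa_j\rangle_e$, where the $d_j$ belong to $1-P_\mu$. This is at least $\eta+C\rho$.

For equal responses the average equals $\rho+\eta$. The inequality $p_j\le A\langle\kappa_j\rangle_\mu$ then gives the other half of Eq. (17). ∎

All the constants have finite limits as $t\to0$ when the condition in Eq. (11) holds at $t=0$. The relative width of Eq. (16) therefore stays bounded at high energy, although $P_\tau$ itself falls as $E^{-2}$.

The bounds are also deterministic. A confidence region for the measured rates maps to a band that covers $P_\tau$ at all these energies simultaneously, with at least the same confidence. The band can then be folded with any $\nu_\tau$ cross section.

## V. Combining the neutrino and antineutrino channels

### A. Closed form of the bounds

Take narrow windows at $s=\pm a$, with $|t|\le a<\pi/2$. In both samples, give them the weights $\frac12(1\pm t/a)$. Equation (10) becomes

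$$\frac{\langle\kappa_j\rangle}{p_j}=\frac{a\sin2a}{2t\cot t}\;\frac{t_j^2-t^2}{t_j^2-a^2}.\tag{18}$$

The last factor is largest at $j=\pm1$ and decreases to 1 as $|j|\to\infty$. Therefore

$$A=\frac{2t\cot t}{a\sin2a},\qquad B=A\,\frac{\pi^2-4a^2}{\pi^2-4t^2},\qquad S=\sin^2a.\tag{19}$$

Appendix A gives

$$1+\chi^2=\frac{\tan t}{t}\;\frac{(a^2+t^2)\sin2a+2a(a^2-t^2)}{4a\sin^2a}.\tag{20}$$

It also shows that $A$ and $\chi$ are largest, and $B$ smallest, at $t=0$. The values at infinite energy may therefore be used for every $|t|\le a$.

Finite width changes little. If these windows are mixed over a range of $a$ inside $[|t|,\pi/2)$, then $1/A$, $1/B$ and $S$ are replaced by their averages. By convexity, $\chi$ does not exceed its largest value in that range.

### B. Accuracy in a NOvA-like setting

For $L=810$ km and the JUNO value of $\Delta$, we have $|t|=2.575\ \mathrm{GeV}/E$. We choose $a=1.2$, or $E\simeq2.15$ GeV, which lies inside the region used in Ref. [4]. At every higher energy,

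$$1.027\,(\rho+\eta)\le1-\frac{P_\tau}{\sin^2t}\le2.468\,\rho+\left(1.073\sqrt\eta+0.392\sqrt\rho\right)^2.\tag{21}$$

As a benchmark we take $\rho=0.025$ and $\eta=0.04$ in both beam modes. These are round values near the $\nu$SM expectation; the first corresponds to $1-P_\mu=0.995\sin^2(0.975\,a)$.

We also let the inputs vary by $\pm0.015$ and $\pm0.01$, respectively. The first variation is the counting error of about 110 muon events at $P_\mu\simeq0.16$. For comparison, NOvA has recorded 384 and 106 muon candidates over its full spectrum in the two modes [13].

The table shows the interval (16) for $P_\tau/\sin^2t$, rounded outward. These entries are evaluations of Eqs. (19) and (20) for assumed inputs, not a fit to data.

| $E$ (GeV) | $t$ | $A$ | $B$ | $\chi$ | Exact inputs | Varied inputs | $N_{\rm dir}$ |
|---|---|---|---|---|---|---|---|
| 3.46 | 0.745 | 1.993 | 1.071 | 0.175 | 0.885–0.931 | 0.836–0.958 | $4\times10^2$ |
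| 5 | 0.515 | 2.245 | 1.048 | 0.216 | 0.873–0.932 | 0.817–0.959 | $2\times10^3$ |
| 10 | 0.258 | 2.412 | 1.032 | 0.241 | 0.864–0.933 | 0.804–0.959 | $3\times10^4$ |
| $\infty$ | 0 | 2.467 | 1.027 | 0.249 | 0.861–0.934 | 0.800–0.959 | $\infty$ |

The relative half-width runs from 2.5% to 4% for exact inputs, and from 7% to 9% for varied inputs.

The last column is the number of muon events that the direct method of Ref. [4] would need *at the listed energy* to match the varied-input half-width. It follows from the counting error $P_\mu/\sqrt{N_{\rm dir}}$ with $P_\mu\simeq1-0.95\sin^2t$, and it grows as $E^4$. Our bounds use the same sub-threshold events in every row.

## VI. A few final remarks

### A. Can the bounds be improved?

Neither constant in Eq. (17) can be improved, for any admissible response. For each $j\neq0$, Appendix B constructs a matter profile with $\delta=0$ and $P_e=0$ for which

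$$\sin^2s-P_\tau(s)=g^2\kappa_j(s)+O(g^4),$$

with $g$ arbitrarily small. The ratio of $1-P_\tau(t)/\sin^2t$ to $\rho+\eta$ then tends to $p_j/\langle\kappa_j\rangle$. The supremum of this quantity over $j$ is $A$, and its infimum is $B$.

The lower bound in Eq. (16) can be stronger than Eq. (17) because it uses the two flavors separately. We do not claim that it is optimal.

For one measured point, the optimal bounds can be found without a small-$g$ limit. Let $\delta=0$, and suppose that Eq. (1) gives $P_\tau(a)=\sin^2\theta$ with $0<a<\pi/2$. By Eq. (8) we may take $0\le\theta\le a$. Assume $\theta(\pi+\theta)>a^2$, which holds comfortably for nearly maximal oscillation. Then, for $0<t<a$,

$$Q_{h_-}(t)\le P_\tau(t)\le Q_{h_+}(t),\tag{22}$$

where

$$Q_h(t)=\cos^2\sqrt{t^2-2ht+\pi^2/4},\qquad h_\pm=\frac{a^2\pm\pi\theta-\theta^2}{2a}.$$

Each bound is attained, at all such $t$ at once, by an explicit matter profile. The proof is in Appendix B.

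### B. What if matter changes the muon flavor?

At $t=0$, Eq. (3) gives $\partial_y\|b\|\le(|W_{e\mu}|^2+|W_{\mu\tau}|^2)^{1/2}$. Hence

$$\delta\le\int_0^L\left(|V_{e\mu}|^2+|V_{\mu\tau}|^2\right)^{1/2}dx.$$

At NOvA this is about $0.44\,(|\varepsilon_{e\mu}|^2+|\varepsilon_{\mu\tau}|^2)^{1/2}$ in the usual NSI notation.

For $\delta\ne0$, define $\tilde b(t)=b(t)-b(0)\cos t$. This function vanishes at the origin, obeys Eq. (4) up to a constant factor, and equals $b$ at the odd nodes $t_j$. These facts give Eqs. (8) and (9) with $d_j\ge0$ and $\|u_j\|\le1$, which is all that the proof used. Equation (16) therefore holds for

$$\tilde P_e=|\tilde b_e|^2,\qquad \tilde P_\tau=|\tilde b_\tau|^2,\qquad \tilde P_\mu=1-\tilde P_e-\tilde P_\tau.$$

The triangle inequality converts back to the physical quantities:

- $\langle1-P_\mu\rangle_\mu^{1/2}$ shifts by at most $\delta\langle\cos^2s\rangle_\mu^{1/2}$.
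- $\sqrt\eta$ shifts by at most $\delta\langle\cos^2s\rangle_e^{1/2}$.
- $\sqrt{P_\tau(t)}$ shifts by at most $\delta\cos t$.

For small $\delta$, the relative accuracy thus survives as long as $|t|\gg\delta$.

Even with no information on $\delta$, two measured points give a bound. The function $F=(\sin^2t-P_\tau)/\sin2t$ now has an extra pole at the origin, with residue $-d^\tau_0/2$, where $d^\tau_0=P_\tau(0)\ge0$. Applying Eq. (7) to $F+d^\tau_0/2t$ gives

$$\frac{F(x)-F(x')}{x-x'}=\frac12\sum_{j\in\mathbb Z}\frac{d^\tau_j}{(t_j-x)(t_j-x')}.$$

For $0<t<a_1<a_2<\pi/2$, compare this sum at $(t,a_1)$ with the sum at $(a_1,a_2)$. All terms are non-negative, and corresponding terms have the ratio $(t_j-a_2)/(t_j-t)$. This ratio is smallest at $j=1$ and largest at $j=0$, so

$$\frac{\pi-2a_2}{\pi-2t}\,D\le\frac{F(a_1)-F(t)}{a_1-t}\le\frac{a_2}{t}\,D,\qquad D=\frac{F(a_2)-F(a_1)}{a_2-a_1}.\tag{23}$$

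This is an inequality of Löwner type [14]. It bounds $P_\tau(t)$ from sub-threshold data for completely arbitrary $V(x)$, but its relative width grows with energy.

### C. Assumptions and limitations of our analysis

Like Ref. [4], we assume three-flavor unitarity. The proof never uses the number of states, so it extends to sterile neutrinos whose masses lie inside the band $\Delta$. In that case $P_e$ must be replaced by the sum of the electron and sterile probabilities, which requires neutral-current data. Heavier sterile states, energy-dependent potentials, and new physics at production or detection are not covered.

The response and the backgrounds must be known, or varied within their uncertainties. An upper limit must be used for $\Delta$. In our benchmark, raising $\Delta$ by 1% increases $\rho$ by about 0.008.

The bounds apply at the baseline of the data from which they are derived. We have not analyzed the binned NOvA data, so the table shows attainable accuracy and is not a measurement.

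## VII. Concluding remarks

The unitarity method is most accurate near the oscillation maximum, while $\tau$ leptons are produced only at higher energies. We have shown that analyticity in $1/E$ connects the two regions. Muon and electron rates in one window per beam mode bound $P(\nu_\mu\to\nu_\tau)$ throughout the $\tau$ production region, with no mixing parameters, density profile or small-smearing approximation.

The same analysis applies at DUNE, where $|t|=\pi/2$ corresponds to about 2.6 GeV. A window between that energy and the $\tau$ threshold would normalize the $\nu_\tau$ flux for cross-section measurements at all higher energies. The constants in Eq. (16) require only the detector response, which the collaborations already have.

## Appendix A: Constants for symmetric windows

Sums here run over all odd $j$. Let

$$T(x)=\frac{\tan x}{x}=\sum\frac1{t_j^2-x^2}.$$

For the weights of Sec. V A,

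$$p_j=\frac{1}{T(t)\,t_j(t_j-t)},\qquad q_j=\frac{t_j+t}{T(a)\,t_j(t_j^2-a^2)}.$$

Pairing $j$ with $-j$ in $\sum q_j^2/p_j$ gives

$$1+\chi^2=\frac{T(t)}{T(a)^2}\sum\frac{t_j^2-t^2}{(t_j^2-a^2)^2}=\frac{T(t)}{T(a)^2}\left[T(a)+\frac{a^2-t^2}{2a}T'(a)\right].$$

Substituting $aT'(a)=\sec^2a-T(a)$ yields Eq. (20).

The constant $A$ is proportional to $1/T(t)$, so it decreases with $|t|$. The constant $1/B$ is proportional to $\sum(t_1^2-t^2)/(t_j^2-t^2)$, which also decreases with $|t|$.

For $\chi$, set $x_j=t_j^2-a^2>0$ and $z=a^2-t^2\ge0$. Expanding $T(t)$ and symmetrizing the double sum gives

$$1+\chi^2=\frac1{2T(a)^2}\sum_{i,j}\frac{\lambda_{ij}+\lambda_{ij}^{-1}}{x_ix_j},\qquad \lambda_{ij}=\frac{1+z/x_j}{1+z/x_i}.$$

Each $\lambda_{ij}$ equals 1 at $z=0$ and is monotone in $z$. Hence $\chi$ increases with $z$ and is largest at $t=0$.

## Appendix B: Extremal matter profiles

**Construction.** Decouple $\nu_e$, and take $K=\sigma_x$ in the $(\nu_\mu,\nu_\tau)$ basis. Fix $j\ne0$, and let $\sigma_n$ be $\sigma_z$ for odd $j$ and $\sigma_y$ for even $j$. For real $h$ and $g$ with $h^2+g^2=t_j^2$, choose

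$$W(y)=(t_j-h)\,\sigma_x+g\,e^{-it_j(y-1/2)\sigma_x}\,\sigma_n\,e^{it_j(y-1/2)\sigma_x}.$$

This is Rabi's rotating-field problem. In the rotating frame the Hamiltonian is the constant matrix $(t-h)\sigma_x+g\sigma_n$. With $\Omega^2=t^2-2ht+t_j^2$, the evolution matrix is

$$U=e^{-it_j\sigma_x}\left[\cos\Omega-i(t-h)\sigma_x\frac{\sin\Omega}{\Omega}\right]-ig\,\sigma_n\frac{\sin\Omega}{\Omega}.$$

Thus $P_\tau=\cos^2\Omega$ for odd $j$, and $P_\tau=\sin^2\Omega$ for even $j$. In both cases $P_\tau(0)=0$, so $\delta=0$.

Give $h$ the sign of $t_j$. Then $\Omega^2=(t-t_j)^2+g^2t/t_j+O(g^4)$. Since $P_\tau$ is entire in $\Omega^2$, we may expand uniformly on bounded sets:

$$P_\tau(t)=\sin^2t+g^2\,\frac{t\sin2t}{2t_j(t-t_j)}+O(g^4)=\sin^2t-g^2\kappa_j(t)+O(g^4).$$

This is the family used in Sec. VI A. For $j=\pm1$ it realizes $Q_h$ exactly, for every $|h|\le\pi/2$.

**Proof of Eq. (22).** The assumptions on $\theta$ give $a/2<h_+\le\pi/2$ and $-\pi/2\le h_-<0$. Let $h$ be either value, and put

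$$\Omega^2=t^2-2ht+\pi^2/4,\qquad Q=\cos^2\Omega,\qquad Z=\frac{\sin2\Omega}{\Omega}.$$

Both $Q$ and $Z$ are entire in $t$, and $Q'=-(t-h)Z$. Also $\Omega(a)=\pi/2\mp\theta$ for $h=h_\pm$, so $Q(a)=P_\tau(a)$.

The zeros of $Z$ are

$$z=h\pm\sqrt{h^2+(m^2-1)\pi^2/4},\qquad m=1,2,\dots$$

They are real and simple, and one of them is $0$. Every other zero has the same sign as $z-h$.

At each zero, $Q$ is either a minimum equal to 0 or a maximum equal to 1. Because $0\le P_\tau\le1$, it follows that

$$[P_\tau(z)-Q(z)]\,Q''(z)\ge0,\qquad Q''(z)=-(z-h)Z'(z)\ne0.$$

Now consider $G=(P_\tau-Q)/(tZ)$. It is regular at the origin, where both $P_\tau$ and $Q$ vanish to at least second order. It is bounded on the large circles $|t-h|=(2n+1)\pi/4$, because $\Omega=\pm(t-h)+O(1/t)$ there. Its residues are

$$c_z=-\frac{z-h}{z}\,\frac{P_\tau(z)-Q(z)}{Q''(z)}\le0.$$

By Eq. (7), $G$ is therefore non-decreasing between its poles.

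On $(0,a]$ we have $0\le\Omega<\pi/2$ and $Z>0$ for $h_+$. For $h_-$ we have $\pi/2<\Omega<\pi$ and $Z<0$. In both cases $G$ has no pole on this interval and $G(a)=0$, so $G\le0$ on $(0,a)$.

The sign of $Z$ now gives the two inequalities in Eq. (22). The profiles with $j=\pm1$ attain them. ∎
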